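\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\HH{{\mathbb H}}
\newcommand\qi{{\mathbf i}}
\newcommand\qj{{\mathbf j}}
\newcommand\qk{{\mathbf k}}
\newcommand\tra{{\mathrm T}}
\newcommand\Tr{\operatorname{Tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unbiased Hadamard matrices and orders $4$ modulo $8$]{Unbiased Hadamard matrices and an asymptotic existence theorem in orders $4$ modulo $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
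We construct a pair of unbiased Hadamard matrices of order $4q^4$ for every odd prime power $q$. Consequently, the maximum number of mutually unbiased bases of $\R^{4q^4}$ is exactly three. To our knowledge, this is the first infinite family of dimensions $4s^2$, $s$ odd, for which this number is determined. The matrices come from three difference families with four blocks whose product in a quaternion group ring is a scalar. Combining them with decompositions of complete graphs, we obtain an asymptotic existence theorem for Hadamard matrices whose order is not divisible by $8$: if $u$ is any positive multiple of $4$ that is a sum of three squares, then there is a Hadamard matrix of order $4v(uv+1)$ for $v=q^4$ and every sufficiently large odd prime power $q$.
\end{abstract}

\maketitle

\section{Introduction}

We use the following notation. Let $G$ be a finite abelian group, written additively. Let $\HH$ be the algebra of real quaternions, with basis $1,\qi,\qj,\qk$. A quaternion is called \emph{flat} if each of its four coordinates is $\pm1$. A function $f\colon G\to\HH$ is identified with the element $\sum_{w\in G}f(w)\,w$ of the group ring $\HH[G]$, and a subset of $G$ is identified with its indicator function.

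Four subsets $D_0,D_1,D_2,D_3$ of $G$ form a \emph{difference family of type $H$} if every nonzero element of $G$ occurs exactly $\sum_i|D_i|-|G|$ times as a difference of two elements of the same $D_i$. The family is \emph{symmetric} if $D_i=-D_i$ for all $i$. Put $F_i=2D_i-G$. The \emph{sign function} of the family is
\[
f=F_0+F_1\qi+F_2\qj+F_3\qk .
\]
Its values are flat, and every function with flat values arises in this way from four subsets of $G$. A difference family of type $H$ gives a Hadamard matrix of order $4|G|$.

\medskip

Symmetric difference families of type $H$ exist in $(\F_q^4,+)$ for every odd prime power $q$, by the work of Xia~\cite{X92}, Xiang and Chen~\cite{XC96}, Wilson and Xiang~\cite{WX97} and Chen~\cite{C97} on Menon difference sets. Leung and Momihara~\cite{LM} used these and related families to construct Hadamard matrices of order $4(uv+1)$, where $u\in\{2,3,5\}$ and $v$ belongs to a set containing all odd fourth powers. They needed a separate construction for each $u$, and they observed that it seems hard to go further with four blocks. For these $v$, only $u=2$ gives orders congruent to $4$ modulo $8$.

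Such orders are the essential case of the Hadamard conjecture, since all others follow by doubling. The general existence theorems do not reach them. Seberry~\cite{S76} proved that for \emph{every} odd $u$ there is a Hadamard matrix of order $2^tu$ once $t$ is large. Her theorem and its improvements, beginning with Craigen's~\cite{Cr95}, pay for the arbitrary parameter $u$ with a power of $2$. Young~\cite{Y26} treats every multiple $n$ of $4$, but obtains $n-O(n^{3/4})$ orthogonal rows and not $n$. In the infinite families of orders $4$ modulo $8$ that we know of, the parameters are tied to prime powers, Golay lengths, fourth powers, or the existence of smaller matrices of Hadamard type; see the survey~\cite{EKLO}. This suggests the following question.

\begin{problem}\label{prob}
Is there an asymptotic existence theorem for Hadamard matrices in which an arbitrary parameter is paid for with a large odd number, so that the order remains $4$ modulo $8$?
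\end{problem}

We approach Problem~\ref{prob} through a second one. Hadamard matrices $M$ and $N$ of order $c$ are \emph{unbiased} if every entry of $MN^\tra$ is $\pm\sqrt c$. A set of $r$ pairwise unbiased Hadamard matrices of order $c$ is equivalent to a set of $r+1$ mutually unbiased orthonormal bases of $\R^c$. When $c=4s^2$ with $s$ odd, there are at most three such bases~\cite{BSTW}. Three exist for $c=4$, and also for $c=36$ by~\cite{HKO}. We know of no earlier infinite family of these orders with even one unbiased pair. To construct one, we impose a condition on three difference families simultaneously.

\begin{definition}
Three symmetric difference families of type $H$ in $G$, with sign functions $f_1,f_2,f_3$, are \emph{linked} if
\[
f_1f_2f_3=8|G|^{3/2}\cdot 0_G\quad\text{in }\HH[G].
\]
\end{definition}

Most of the paper is devoted to the following theorem.

\begin{theorem}\label{thm:linked}
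For every odd prime power $q$, the group $(\F_q^4,+)$ contains three linked symmetric difference families of type $H$.
\end{theorem}

In Section~\ref{sec:prop} we show that linked families give unbiased Hadamard matrices. In Section~\ref{sec:const} we show that an unbiased pair of large order converts sparse weighing matrices into Hadamard matrices. Theorem~\ref{thm:linked} is proved in Section~\ref{sec:exist}. In the last section we deduce our main results.

\begin{theorem}\label{thm:main}
Let $q$ be an odd prime power and let $v=q^4$.
\begin{itemize}
\item[(1)] There is a pair of unbiased Hadamard matrices of order $4v$. The maximum number of mutually unbiased bases of $\R^{4v}$ is three.
\item[(2)] Let $u$ be a positive multiple of $4$ that is a sum of three squares of integers. There is a constant $q_0(u)$ such that a Hadamard matrix of order $4v(uv+1)$ exists whenever $q\ge q_0(u)$.
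\end{itemize}
\end{theorem}

All the orders in (2) are congruent to $4$ modulo $8$. By the three-square theorem, the condition on $u$ excludes only the numbers $4^a(8b+7)$, so it holds for five sixths of the multiples of $4$. Nothing is assumed about the factorization of $uv+1$, and no Hadamard matrix depending on $u$ is used as an ingredient. In this sense (2) answers Problem~\ref{prob}. It is far from a proof of the Hadamard conjecture: the orders obtained have density zero, and none is of the form $4p$ with $p$ prime.

\section{Linked difference families of type $H$}\label{sec:prop}

Suppose that $f\colon G\to\HH$ is even, that is, $f(-w)=f(w)$. For a character $\chi$ of $G$, define $\widehat f(\chi)=\sum_w f(w)\chi(w)$ coordinatewise. Since $f$ is even, all four sums are real, so $\widehat f(\chi)\in\HH$.

\begin{proposition}\label{prop:fourier}
Let $|G|=s^2$. Let $f_1,f_2,f_3\colon G\to\HH$ be even functions with flat values such that
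\begin{equation}\label{eq:spec}
|\widehat f_r(\chi)|=2s\quad(r=1,2,3),\qquad
\widehat f_1(\chi)\widehat f_2(\chi)\widehat f_3(\chi)=8s^3
\end{equation}
for every character $\chi$. Then the $f_r$ are the sign functions of three linked symmetric difference families of type $H$, and there is a pair of unbiased Hadamard matrices of order $4s^2$.
\end{proposition}

\begin{proof}
Let $D_0,\dots,D_3$ be the symmetric sets with sign function $f_r$. The first condition in \eqref{eq:spec} says that $\sum_i(2D_i-G)^2=4|G|\cdot0_G$. Expanding the left side gives
\[
\sum_iD_i^2=\Big(\sum_i|D_i|-|G|\Big)G+|G|\cdot 0_G,
\]
so the family is of type $H$. The second condition gives $f_1f_2f_3=8s^3\cdot 0_G$ by Fourier inversion.

For $a\in\HH$, let $L(a)$ be the real $4\times4$ matrix of left multiplication by $a$. If $a$ is flat, all entries of $L(a)$ are $\pm1$. Define
\[
M_r=\big(L(f_r(w-w'))\big)_{w,w'\in G}.
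\]
The Fourier transform on $G$ conjugates the $M_r$, simultaneously and unitarily, to the matrices $\bigoplus_\chi L(\widehat f_r(\chi))$. Hence $M_rM_r^\tra=4s^2I$ and $M_1M_2M_3=8s^3I$. Therefore each $M_r$ is a Hadamard matrix, and $M_1M_2=2sM_3^\tra$. Thus $M_1$ and $M_2^\tra$ are unbiased.
\end{proof}

We recall the known upper bound, with its short proof.

\begin{lemma}[\cite{BSTW}]\label{lem:upper}
If $s$ is odd, there are no three pairwise unbiased Hadamard matrices of order $4s^2$.
\end{lemma}

\begin{proof}
Two $(1,-1)$-vectors of length $4s^2$ with inner product $\pm2s$ differ in $2s^2\mp s$ places, which is an odd number. So their numbers of negative entries have opposite parities. This cannot hold for every pair among three vectors.
\end{proof}

\section{Constructing Hadamard matrices from unbiased pairs}\label{sec:const}

A \emph{weighing matrix} $W(n,z)$ is an $n\times n$ matrix $W$ with entries in $\{0,\pm1\}$ such that $WW^\tra=zI$. It is \emph{skew} if $W^\tra=-W$. The nonzero entries of a skew $W(n,z)$ define a simple $z$-regular graph on $n$ vertices, which we call the \emph{graph} of $W$.

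We start with two standard constructions; see~\cite{GS79}.

\begin{lemma}\label{lem:skew}
Let $z$ be a positive integer that is a sum of three squares. There are a skew $W(4n,z)$ for some odd $n$, and a skew $W(2^t,z)$ for some $t\ge2$.
\end{lemma}

\begin{proof}
For every prime $p$ there is a circulant $W(p^2+p+1,p^2)$~\cite{SW75}. Reversing the order of its columns makes it symmetric. Taking Kronecker products, we obtain for each integer $a\ge1$ a symmetric weighing matrix $B_a$ of odd order and weight $a^2$. Put $B_0=(0)$. If $z=a^2+b^2+d^2$ with $a,b,d\ge0$, consider
\[
B_a\otimes I\otimes I\otimes L(\qi)+I\otimes B_b\otimes I\otimes L(\qj)+I\otimes I\otimes B_d\otimes L(\qk).
\]
The three summands are skew, anticommute pairwise, and have disjoint supports. So their sum is a skew $W(4n,z)$ with $n$ odd.

For the second matrix, choose $t\ge2$ with $2^t>z$. Put
\[
S_j=I_{2^{t-j-1}}\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes j},\qquad 0\le j<t.
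\]
These matrices are skew, anticommute pairwise, have disjoint supports, and satisfy $S_jS_j^\tra=2^jI$. Add those $S_j$ for which $2^j$ occurs in the binary expansion of $z$.
\end{proof}

We also need the following theorem. It is due to Wilson~\cite{W76} for a single graph. The version for a family is the one-colour case of the main theorem of Lamken and Wilson~\cite{LW00}.

\begin{theorem}\label{thm:LW}
Let $\mathcal G$ be a finite nonempty family of finite simple graphs, each having at least one edge. Let $\alpha$ be the greatest common divisor of all their vertex degrees, and let $\beta$ be the greatest common divisor of their numbers of edges. For every sufficiently large $m$ with $\alpha\mid m-1$ and $2\beta\mid m(m-1)$, the edges of $K_m$ can be partitioned into copies of members of $\mathcal G$.
\end{theorem}

Blocks of rank one, formed from the rows and columns of a Hadamard matrix and arranged according to a design, go back to Goethals and Seidel~\cite{GS70} and Kharaghani~\cite{K85}. We use such blocks off the diagonal. The unbiased pair supplies the diagonal blocks.

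\begin{theorem}\label{thm:const}
Let $z$ be a positive integer that is a sum of three squares. There is a constant $c_0(z)$ with the following property. If $c\ge c_0(z)$ and there is a pair of unbiased Hadamard matrices of order $c$, then there is a Hadamard matrix of order $c(cz+1)$.
\end{theorem}

\begin{proof}
Let $M,N$ be the unbiased pair. We may assume $c\ge4$, so that $4\mid c$. Put $m=cz+1$. Let $\mathcal G$ consist of the graphs of the two matrices in Lemma~\ref{lem:skew}. Then
\[
\alpha=z,\qquad \beta=\gcd(2nz,2^{t-1}z)=2z,
\]
and both $\alpha$ and $2\beta$ divide $m-1$. If $c$ is large in terms of $z$, Theorem~\ref{thm:LW} partitions the edges of $K_m$ into copies $\Gamma_1,\dots,\Gamma_b$ of members of $\mathcal G$. For each $i$, let $W_i$ be a skew weighing matrix of weight $z$ with graph $\Gamma_i$. Put
\[
Z=W_1\oplus\cdots\oplus W_b .
\]
Then $Z^\tra=-Z$ and $ZZ^\tra=zI$.

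The rows and columns of $Z$ are indexed by the pairs $(x,i)$ with $x$ a vertex of $\Gamma_i$. Since every $\Gamma_i$ is $z$-regular, each vertex $x$ of $K_m$ lies in exactly $(m-1)/z=c$ of them. Group the indices according to $x$. Then $Z$ becomes an $m\times m$ array of $c\times c$ blocks $Z_{xy}$. The blocks $Z_{xx}$ are zero. For $x\ne y$, the edge $xy$ belongs to exactly one $\Gamma_i$, so $Z_{xy}$ has exactly one nonzero entry. Now define
\[
H=(I_m\otimes M)\,\big(Z+c^{-1/2}I_{cm}\big)\,(I_m\otimes N^\tra).
\]
Each diagonal block of $H$ is $c^{-1/2}MN^\tra$, which has entries $\pm1$ because $M$ and $N$ are unbiased. Each other block $MZ_{xy}N^\tra$ is, up to sign, the product of a column of $M$ and a row of $N^\tra$, so it also has entries $\pm1$. Finally, since $Z$ is skew,
\[
HH^\tra=c^2\Big(z+\frac1c\Big)I=cm\,I. \qedhere
\]
\end{proof}

\section{Linked difference families in $(\F_q^4,+)$}\label{sec:exist}

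In this section, $q$ is an odd prime power, $K=\F_{q^2}$ and $G=K^2$. Let $\eta$ be the quadratic character of $K$, with $\eta(0)=0$. It is trivial on $\F_q^\ast$; in particular $\eta(-1)=1$. Fix a nontrivial additive character $\psi$ of $K$. We index the characters of $G$ by the elements of $G$, writing
\[
\widehat f(\alpha',\beta')=\sum_{(\alpha,\beta)\in G}f(\alpha,\beta)\,\psi(\alpha\beta'-\beta\alpha').
\]
A \emph{line} is a one-dimensional $K$-subspace of $G$. The $q^2+1$ lines are $\infty=\{0\}\times K$ and the sets $\{(\alpha,\alpha\gamma):\alpha\in K\}$ of slope $\gamma\in K$. The indicator function $1_\ell$ of a line satisfies
\begin{equation}\label{eq:line}
\widehat{1_\ell}=q^2\,1_\ell .
\end{equation}
For $w=(\alpha,\beta)\ne0$, put $\eta(w)=\eta(\alpha)$ if $\alpha\ne0$, and $\eta(w)=\eta(\beta)$ otherwise.

Our functions will be sums of two parts. One is a combination of the $1_\ell$, and the other is a multiple of $\eta$ on each line. This is the shape of the families of Wilson and Xiang~\cite{WX97} and Chen~\cite{C97}, and the first lemma is a form of the character sum computation behind them. What is new is the choice of three such functions whose Fourier transforms have a constant product.

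\begin{lemma}\label{lem:eigen}
There are a sign $\kappa$ and a bijective labelling of the lines other than $\infty$ by the pairs $(s,t)\in\F_q^2$ with the following property. Given $x,y\colon\F_q\to\HH$, put
\[
x_{(s,t)}=x(s),\quad y_{(s,t)}=y(t),\quad x_\infty=\kappa\sum_s x(s),\quad y_\infty=-\kappa\sum_t y(t).
\]
Define $X(0)=Y(0)=0$, and $X(w)=\eta(w)x_\ell$, $Y(w)=\eta(w)y_\ell$ for $0\ne w\in\ell$. Then $X$ and $Y$ are even, $\widehat X=q^2X$ and $\widehat Y=-q^2Y$.
\end{lemma}

\begin{proof}
Let $\Tr$ be the trace from $K$ to $\F_q$, and choose $\theta\ne0$ with $\Tr\theta=0$. The Gauss sum $\mathfrak g=\sum_\alpha\eta(\alpha)\psi(\alpha)$ satisfies $\mathfrak g^2=q^2$. For $a\in K^\ast$, put $\kappa_a=\eta(a\theta)$. Then
\begin{equation}\label{eq:affine}
\sum_{\Tr(a\delta)=s}\eta(\delta)=\begin{cases}(q-1)\kappa_a,& s=0,\\ -\kappa_a,& s\ne0.\end{cases}
\end{equation}
Indeed, for $s=0$ the sum runs over $a^{-1}\theta\F_q$. The other $q-1$ sums are equal to each other, since $\eta$ is trivial on $\F_q^\ast$, and the total of all $q$ sums is zero.

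For $x\colon\F_q\to\HH$ with $S=\sum_sx(s)$, define
\[
\Phi(\alpha,\alpha\gamma)=\eta(\alpha)\,x(\Tr(a\gamma))\quad(\alpha\ne0),\qquad \Phi(0,\beta)=\eta(\beta)\kappa_aS .
\]
This function is even. Summing over each line, we get
\[
\widehat\Phi(\alpha',\beta')=\mathfrak g\Big(\sum_{\gamma\in K}x(\Tr(a\gamma))\,\eta(\beta'-\gamma\alpha')+\kappa_aS\,\eta(\alpha')\Big).
\]
If $\alpha'=0$, the right side is $\mathfrak g\,qS\,\eta(\beta')$. If $\alpha'\ne0$ and $\beta'=\alpha'\gamma'$, then by \eqref{eq:affine} it is
\[
\mathfrak g\,\eta(\alpha')\big(\kappa_aq\,x(\Tr(a\gamma'))-\kappa_aS+\kappa_aS\big).
\]
In both cases $\widehat\Phi=\kappa_a\mathfrak gq\,\Phi$.

Put $\kappa=\mathfrak g/q$, and choose $a,a'$ with $\kappa_a=\kappa$ and $\kappa_{a'}=-\kappa$. Then $a/a'$ is a nonsquare, so $a/a'\notin\F_q$. Hence $\gamma\mapsto(\Tr(a\gamma),\Tr(a'\gamma))$ is a bijection from $K$ to $\F_q^2$. Label the line of slope $\gamma$ by this pair, and apply the computation above to $(a,x)$ and to $(a',y)$.
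\end{proof}

The next lemma solves the linking condition on a single line. Put
\[
e_1=\qi,\quad e_2=\qj,\quad e_3=\qk,\qquad \zeta=\tfrac12(1-\qi-\qj-\qk),
\]
and read subscripts modulo $3$. Note that $\zeta^3=-1$. For $h\in\{\pm1\}^3$, write
\[
h^\ast=(h_2h_3,\;h_3h_1,\;h_1h_2).
\]
The symbol $\times$ between vectors denotes the cross product in $\R^3$.

\begin{lemma}\label{lem:quat}
For $\tau\in\{\pm1\}$ and $h,g\in\{\pm1\}^3$, put $x_r=h_r\zeta e_{r+\tau}$ and $y_r=g_r\zeta e_r$ for $r=1,2,3$. There are quaternions $A_r=A_r(\tau,h,g)$ such that the following hold for both $\epsilon=1$ and $\epsilon=-1$.
\begin{itemize}
\item[(i)] $A_r+\epsilon(x_r-y_r)$ is flat.
\item[(ii)] The quaternions $P_r=A_r+\epsilon(x_r+y_r)$ satisfy $|P_r|=2$ and $P_1P_2P_3=8$.
\item[(iii)] Both $A_r(\tau,h,g)+A_r(\tau,-h,g)$ and $A_r(\tau,h,g)+A_r(\tau,h,-g)$ equal
\[
(h^\ast+g^\ast+\tau\,h^\ast\times g^\ast)_r\,\zeta .
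\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism of $\HH$ with $\sigma(e_r)=e_{r+1}$. It fixes $\zeta$ and preserves flatness.

Suppose first that $\tau=1$. Put $b_r=h_rg_r$, and let
\[
a_r=\tfrac12(b_r+b_{r+1}-b_{r+2}+b_1b_2b_3)\in\{\pm1\}.
\]
This is the majority value among $b_r,b_{r+1},-b_{r+2}$. Define
\begin{equation}\label{eq:A}
A_r=h^\ast_r\,a_r\,\zeta\,(b_r+e_{r+2}).
\end{equation}
We also put
\[
(\pi_r,\pi_r')=\begin{cases}(1,\;e_r),& b_r=1,\\ (e_{r+1},\;-e_{r+2}),& b_r=-1.\end{cases}
\]
From $2\zeta e_r=1+e_r-e_{r+1}+e_{r+2}$ we obtain
\begin{equation}\label{eq:pairs}
A_r=h_r^\ast a_r(\pi_r-\pi_r'),\qquad x_r+y_r=h_r(\pi_r+\pi_r').
\end{equation}
Similarly, $x_r-y_r$ is $h_r(e_{r+1}-e_{r+2})$ if $b_r=1$, and is $h_r(1+e_r)$ if $b_r=-1$. Thus $A_r$ and $x_r-y_r$ have entries $\pm1$ in complementary pairs of coordinates. This proves (i).

Put $\delta=\epsilon h_1h_2h_3$. By \eqref{eq:pairs}, $P_r=2\epsilon h_r\rho_r$, where $\rho_r=\pi_r$ if $a_r=\delta$ and $\rho_r=\pi_r'$ otherwise. So $|P_r|=2$ and $P_1P_2P_3=8\delta\rho_1\rho_2\rho_3$. It remains to see that $\rho_1\rho_2\rho_3=\delta$. The following table shows this for four values of $b$.
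\[
\begin{array}{c|c|c|c}
(b_1,b_2,b_3)&(a_1,a_2,a_3)&(\rho_1,\rho_2,\rho_3)\text{ for }\delta=1&(\rho_1,\rho_2,\rho_3)\text{ for }\delta=-1\\ \hline
(+,+,+)&(+,+,+)&(1,1,1)&(\qi,\qj,\qk)\\
(-,+,+)&(-,+,-)&(-\qk,1,\qk)&(\qj,\qj,1)\\
(+,-,-)&(+,-,+)&(1,-\qi,\qi)&(\qi,\qk,-\qj)\\
(-,-,-)&(-,-,-)&(-\qk,-\qi,-\qj)&(\qj,\qk,\qi)
\end{array}
\]
The other four values of $b$ are cyclic shifts of these. Replacing each $b_r$ by $b_{r-1}$ replaces each $\rho_r$ by $\sigma(\rho_{r-1})$, which does not change a product equal to $\pm1$. This proves (ii).

Negating $h$ or $g$ negates every $a_r$ and $b_r$, and leaves $h^\ast$ unchanged. By \eqref{eq:A}, both sums in (iii) therefore equal $2h_r^\ast a_rb_r\zeta$. Moreover,
\begin{align*}
2h_r^\ast a_rb_r&=h_r^\ast(1+b_{r+1}b_{r+2}+b_rb_{r+1}-b_rb_{r+2})\\
&=h_r^\ast+g_r^\ast+h^\ast_{r+1}g^\ast_{r+2}-h^\ast_{r+2}g^\ast_{r+1}.
\end{align*}
This proves (iii).

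For $\tau=-1$, define $A_r(-1,h,g)=\sigma^{-1}(A_r(1,g,h))$. The map $\sigma^{-1}$ takes the pair $(g_r\zeta e_{r+1},\,h_r\zeta e_r)$ belonging to $(1,g,h)$ to $(g_r\zeta e_r,\,h_r\zeta e_{r-1})=(y_r,x_r)$. Since (i) and (ii) are asserted for both values of $\epsilon$, they are symmetric in $x$ and $y$, so they carry over. In (iii), interchanging $h$ and $g$ changes only the sign of the cross product.
\end{proof}

Lemmas~\ref{lem:eigen} and~\ref{lem:quat} take care of all nonzero elements of $G$ and all nontrivial characters. At the origin, however, $q^2+1$ lines meet, and their contributions must add up to a flat quaternion. We use the two values of $\tau$ to arrange this.

\begin{proof}[Proof of Theorem~\ref{thm:linked}]
We first choose $\tau(t)\in\{\pm1\}$ and $h(t),g(t)\in\{\pm1\}^3$ for each $t\in\F_q$. Put
\[
d_0=(1,1,1),\quad d_1=(1,-1,-1),\quad d_2=(-1,1,-1),\quad d_3=(-1,-1,1).
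\]
Note that $(\pm d_i)^\ast=d_i$. Set $(\tau(0),h(0),g(0))=(1,d_0,d_3)$. For $t\ne0$ we require
\begin{equation}\label{eq:odd}
\tau(-t)=\tau(t),\qquad h(-t)=-h(t),\qquad g(-t)=-g(t).
\end{equation}
Take one element from each of the $(q-1)/2$ pairs $\{t,-t\}$. Assign triples $(\tau,h,g)$ to these elements, in any order, with the following multiplicities.
\[
\begin{array}{c|c}
\multicolumn{2}{c}{q=4n+1}\\
(\tau,h,g)&\text{multiplicity}\\ \hline
(-1,d_2,d_0)&n\\
(-1,d_3,d_1)&n
\end{array}
\qquad\qquad
\begin{array}{c|c}
\multicolumn{2}{c}{q=4n+3}\\
(\tau,h,g)&\text{multiplicity}\\ \hline
(1,d_2,d_1)&1\\
(-1,d_0,d_1)&n\\
(-1,d_2,d_3)&n
\end{array}
\]

For $r=1,2,3$, let $X_r,Y_r$ be the functions that Lemma~\ref{lem:eigen} associates with
\[
x_r(s)=h_r(s)\,\zeta e_{r+\tau(s)},\qquad y_r(t)=g_r(t)\,\zeta e_r .
\]
By \eqref{eq:odd}, $\sum_sx_r(s)=x_r(0)$ and $\sum_ty_r(t)=y_r(0)$. So on every line $\ell$ the coefficients $x_{r,\ell},y_{r,\ell}$ have the form considered in Lemma~\ref{lem:quat}, with parameters
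\[
(\tau_\ell,h_\ell,g_\ell)=\begin{cases}(\tau(s),\,h(s),\,g(t)),&\ell=(s,t),\\ (1,\,\kappa d_0,\,-\kappa d_3),&\ell=\infty.\end{cases}
\]
Put $A_{r,\ell}=A_r(\tau_\ell,h_\ell,g_\ell)$, and define
\[
f_r=\sum_\ell A_{r,\ell}1_\ell+X_r-Y_r .
\]
These functions are even. By \eqref{eq:line} and Lemma~\ref{lem:eigen},
\[
\widehat f_r=q^2\Big(\sum_\ell A_{r,\ell}1_\ell+X_r+Y_r\Big).
\]
We verify the hypotheses of Proposition~\ref{prop:fourier}, where $\sqrt{|G|}=q^2$.

Let $0\ne w\in\ell$. Then
\begin{align*}
f_r(w)&=A_{r,\ell}+\eta(w)(x_{r,\ell}-y_{r,\ell}),\\
\widehat f_r(w)&=q^2\big(A_{r,\ell}+\eta(w)(x_{r,\ell}+y_{r,\ell})\big).
\end{align*}
By Lemma~\ref{lem:quat}~(i) and (ii), $f_r(w)$ is flat and \eqref{eq:spec} holds at $w$.

At the origin, $f_r(0)=\sum_\ell A_{r,\ell}$ and $\widehat f_r(0)=q^2f_r(0)$. Pair the lines as follows: $(s,t)$ with $(-s,t)$ if $s\ne0$; $(0,t)$ with $(0,-t)$ if $t\ne0$; and $(0,0)$ with $\infty$. The parameters of two paired lines differ by negating exactly one of $h$ and $g$. Hence Lemma~\ref{lem:quat}~(iii) gives $f_r(0)=\frac12T_r\zeta$, where
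\[
T=\sum_\ell\big(h_\ell^\ast+g_\ell^\ast+\tau_\ell\,h_\ell^\ast\times g_\ell^\ast\big).
\]
The line $\infty$ contributes $d_0+d_3+d_0\times d_3=(2,-2,2)$ to this sum. Therefore
\[
T=q(U+V)+U'\times V+(2,-2,2),
\]
where
\[
U=\sum_sh(s)^\ast,\qquad U'=\sum_s\tau(s)h(s)^\ast,\qquad V=\sum_tg(t)^\ast .
\]
If $q\equiv1\pmod 4$, our choices give
\[
U=(2-q,1,1),\qquad U'=(q,1,1),\qquad V=(q-2,-1,1).
\]
Then $U'\times V=(2,-2,2-2q)$, and $T=(4,-4,4)$. If $q\equiv3\pmod4$, they give
\[
U=(-1,q,-1),\qquad U'=(-1,6-q,-1),\qquad V=(1,-q,-1).
\]
Then $U'\times V=(-6,-2,2q-6)$, and $T=(-4,-4,-4)$.

In both cases each $f_r(0)$ is $\pm2\zeta$, which is flat, and
\[
f_1(0)f_2(0)f_3(0)=-8\zeta^3=8 .
\]
So \eqref{eq:spec} also holds at the trivial character. The theorem now follows from Proposition~\ref{prop:fourier}.
\end{proof}

\section{Conclusion}

We can now prove Theorem~\ref{thm:main}. Let $q$ be an odd prime power and let $v=q^4$.

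The functions constructed in Section~\ref{sec:exist} satisfy the hypotheses of Proposition~\ref{prop:fourier}. So there are unbiased Hadamard matrices $M,N$ of order $4v$. The standard basis, the normalized rows of $M$ and the normalized rows of $N$ are three mutually unbiased bases of $\R^{4v}$. Any four such bases, written in the coordinates of one of them, would give three pairwise unbiased Hadamard matrices. Lemma~\ref{lem:upper} excludes this, and (1) follows.

For (2), write $u=4z$. If a multiple of $4$ is a sum of three squares, then all three squares are even. Hence $z$ is also a sum of three squares. Theorem~\ref{thm:const} with $c=4v$ gives a Hadamard matrix of order
\[
c(cz+1)=4v(uv+1)
\]
as soon as $4q^4\ge c_0(z)$. This proves (2).

\begin{remark}
The condition on $u$ cannot be removed from this construction. The matrix $Z$ in the proof of Theorem~\ref{thm:const} is then a skew weighing matrix whose order is $4$ modulo $8$, and the weight of such a matrix must be a sum of three squares~\cite{GS79}. On the other hand, Theorem~\ref{thm:const} applies to any sufficiently large unbiased pair. It would be interesting to know whether linked families exist in a group of order $n^4$ for every odd $n$. Both parts of Theorem~\ref{thm:main} would then extend to $v=n^4$.
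\end{remark}

\end{document}
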